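\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\TP}{\mathbb{TP}}
\newcommand{\D}{\triangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\argmax}{argmax}

\begin{document}
\title{A Short Proof of the\\Topological Representation Theorem\\for Tropical Oriented Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Horn proved that the arrangements of tropical pseudohyperplanes are the duals of the mixed subdivisions of dilated simplices, and hence that they represent all tropical oriented matroids. We give a short proof, in which each pseudohyperplane is straightened by a single explicit simplicial map.
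\end{abstract}

\section{Introduction}

An oriented matroid is a combinatorial model for the positions that a point can take with respect to a family of real hyperplanes. The model is more general than the geometry, and the Topological Representation Theorem of Folkman and Lawrence \cite{FL} says by how much: one has to allow the hyperplanes to bend.

\bigskip
A tropical hyperplane in $\T^{d-1}$ has $d$ sectors instead of two sides. Given $n$ such hyperplanes, the \emph{type} of a point lists, for each of them, the closed sectors that contain the point. Develin and Sturmfels \cite{DS} showed that these arrangements correspond to the coherent subdivisions of $\D^{n-1}\times\D^{d-1}$. The Cayley Trick \cite{HRS} translates subdivisions of this product into mixed subdivisions of $n\D^{d-1}$.

Ardila and Develin \cite{AD} turned the properties of types into the axioms of a tropical oriented matroid and showed that each such matroid gives a mixed subdivision. They conjectured a representation theorem and proposed to find the pseudohyperplanes by dualising the subdivision. The conjecture was settled by Horn \cite[Theorems 1.1 and 4.4]{H1}, see also \cite{H3}. This paper gives a new proof of her result.

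\begin{theorem}[{Topological Representation Theorem, \textit{cf.} Theorem \ref{thm:main}}]\label{thm:intro}
Every tropical oriented matroid is the set of types of an arrangement of tropical pseudohyperplanes.
\end{theorem}

The main task is to straighten each pseudohyperplane by a homeomorphism of the whole space. Horn deletes the other pseudohyperplanes one at a time. This requires a description of the fibres of the deletion map, which she derives from a theorem reconstructing a mixed subdivision from its $0$-cells. The ambient homeomorphism remains implicit. For a related problem, Celaya, Loho and Yuen \cite{CLY} control the topology along a sequence of cell mergers. A representation theorem for a second definition of arrangements is proved in \cite{H2} and is not treated here.

We straighten the $i$-th pseudohyperplane in one step. If the $i$-th Minkowski summand is given a large weight, then the cell of type $A$ contains a relatively interior point whose largest coordinates are exactly those indexed by $A_i$. When the dual complex is drawn through these points, its $i$-th pseudohyperplane \emph{is} a tropical hyperplane (Figure \ref{fig:straight}). The converse direction, from arrangements to subdivisions, follows from the surjectivity of one simplicial map.

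\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(0cm,0cm)},y={(4cm,0cm)},z={(2cm,3.46cm)}]
\draw (1,0,0) node[left]{$1$}--(0,1,0) node[right]{$2$}--(0,0,1) node[above]{$3$}--cycle;
\draw (.5,0,.5)--(.5,.5,0)--(0,.5,.5);
\draw[very thick] (.75,.25,0)--(.666,.167,.167)--(.75,0,.25);
\draw[very thick] (.666,.167,.167)--(.5,.25,.25)--(.25,.25,.5)--(0,.25,.75);
\foreach \p in {(.666,.167,.167),(.5,.25,.25),(.25,.25,.5)} \fill \p circle (2pt);
\end{tikzpicture}
\qquad
\begin{tikzpicture}[x={(0cm,0cm)},y={(4cm,0cm)},z={(2cm,3.46cm)}]
\draw (1,0,0) node[left]{$1$}--(0,1,0) node[right]{$2$}--(0,0,1) node[above]{$3$}--cycle;
\draw (.2,0,.8)--(.2,.8,0)--(0,.8,.2);
\draw[very thick] (.5,.5,0)--(.334,.333,.333)--(.5,0,.5);
\draw[very thick] (.334,.333,.333)--(0,.5,.5);
\foreach \p in {(.334,.333,.333),(.2,.4,.4),(.1,.45,.45)} \fill \p circle (2pt);
\end{tikzpicture}
\caption{The mixed subdivision with maximal cells $(123,1)$, $(23,13)$, $(2,123)$ and its first pseudoline. Left: equal weights and barycentres. Right: weights $(\frac45,\frac15)$ and the points chosen in the proof of Theorem \ref{thm:straight}.}
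\label{fig:straight}
\end{figure}

Both devices have precedents. Rescaling the summands belongs to the Cayley Trick, and Santos \cite[Section 2]{Santos} uses it to collapse a mixed subdivision onto one summand. Moving the vertices of a derived subdivision is familiar from the theory of regular neighbourhoods \cite[Chapter 3]{RS}. To the best of our knowledge, the choice of points that makes the pseudohyperplane exactly straight is new.

\bigskip
Section \ref{sec:toms} fixes the notation for tropical oriented matroids. Section \ref{sec:mixed} treats mixed subdivisions with weights. It includes a short proof of the theorem of Ardila and Develin, so that Theorem \ref{thm:intro} depends only on the fixed point theorems of Brouwer and Kakutani and on elementary PL topology. Section \ref{sec:toprep} contains the proof of the representation theorem. No result of \cite{H1,H2} is used.

\section{Tropical Oriented Matroids}\label{sec:toms}

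We use the definitions of \cite{AD,H1}. Let $n,d\ge1$.

An \emph{$(n,d)$-type} is a tuple $A=(A_1,\dots,A_n)$ of non-empty subsets of $[d]$. Inclusions, unions and intersections of types are taken entry by entry. We put $\supp A=A_1\cup\dots\cup A_n$ and call $A$ \emph{bounded} if $\supp A=[d]$. For $w\in\R^d$, the \emph{refinement} $A|_w$ retains in each $A_i$ the elements $j$ for which $w_j$ is smallest. It depends only on the ordered partition of $[d]$ into level sets of $w$.

The \emph{comparability graph} of $A$ and $B$ has node set $[d]$ and an edge for each $i$ and each pair of distinct nodes $j\in A_i$, $k\in B_i$. The edge is undirected if $j,k\in A_i\cap B_i$, and is directed from $j$ to $k$ otherwise. Walks may use undirected edges both ways. The graph is \emph{acyclic} if no closed walk uses a directed edge.

\begin{definition}
A set $M$ of $(n,d)$-types is a \emph{tropical oriented matroid} if it has the following properties.
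\begin{itemize}
\item \emph{Boundary}: $(\{j\},\dots,\{j\})\in M$ for all $j\in[d]$.
\item \emph{Comparability}: any two members of $M$ have an acyclic comparability graph.
\item \emph{Elimination}: for $A,B\in M$ and $i\in[n]$ there is $E\in M$ with $E_i=A_i\cup B_i$ and $E_k\in\{A_k,B_k,A_k\cup B_k\}$ for all $k$.
\item \emph{Surrounding}: $M$ is closed under refinement.
\end{itemize}
\end{definition}

As in \cite{AD}, we think of comparability as providing a direction from $A$ to $B$. If the graph is acyclic, let $w_k$ be the number of nodes from which $k$ can be reached, counting $k$ itself. Then $w$ is constant along undirected edges and increases strictly along directed ones. So for all $i$,
\begin{equation}\label{eq:w}
w_j\le w_k\quad\text{for } j\in A_i,\ k\in B_i,\qquad\text{with equality only if } j,k\in A_i\cap B_i.
\end{equation}

\section{Mixed Subdivisions}\label{sec:mixed}

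Let $\D=\D^{d-1}$ be the standard simplex in $\R^d$. For $\emptyset\ne J\subseteq[d]$ let $\D_J=\conv\{e_j\mid j\in J\}$, and let $b_J$ be the barycentre of this face. Given a type $A$ and \emph{weights} $\lambda\in\R_{>0}^n$, put
\[
C_A^\lambda=\lambda_1\D_{A_1}+\dots+\lambda_n\D_{A_n}.
\]
We omit $\lambda$ if all weights are $1$. A tuple with an empty entry gives the empty set. The face of $C_A^\lambda$ minimising $w$ is $C^\lambda_{A|_w}$, and $\relint C_A^\lambda=\sum_i\lambda_i\relint\D_{A_i}$.

We call $\lambda$ \emph{normalised} if $\sum_i\lambda_i=1$. In that case $C_A^\lambda\subseteq\D_J$ if and only if $\supp A\subseteq J$. For the equal weights $\mu=(\frac1n,\dots,\frac1n)$ we single out the point $c_A=\frac1n\sum_i b_{A_i}\in\relint C_A^\mu$.

\begin{definition}
A set $S$ of $(n,d)$-types is a \emph{mixed subdivision} of $n\D$ if the polytopes $C_A$, $A\in S$, are the non-empty cells of a polytopal subdivision of $n\D$, and $C_A\cap C_B=C_{A\cap B}$ for all $A,B\in S$.
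\end{definition}

Every mixed subdivision has the comparability and surrounding properties \cite[Proposition 6.4]{AD}. We quote this fact, as does \cite{H1}. It is not needed for Theorem \ref{thm:intro}, where both properties are axioms.

We also use two standard facts. First, if a point is chosen in the relative interior of every cell of a polytopal complex, then the chains of cells span a triangulation of the complex, a \emph{derived subdivision} \cite[Chapter 2]{RS}. Second, call a continuous map $f\colon\D\to\D$ \emph{face-preserving} if $f(\D_J)\subseteq\D_J$ for all $J$. Then
\begin{equation}\label{eq:onto}
\text{every face-preserving map is surjective.}
\end{equation}
This is a form of Brouwer's theorem: on $\partial\D$ the map is homotopic to the identity along straight lines, so it has degree one.

\subsection{Weighted Mixed Subdivisions of \boldmath{$n\D^{d-1}$}}

\begin{lemma}\label{lem:complex}
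Let $S$ be a set of types with the comparability and surrounding properties, and let $\lambda$ be any weights. Then the polytopes $C_A^\lambda$, $A\in S$, form a polytopal complex $S^\lambda$ with face poset $(S,\subseteq)$, and $C_A^\lambda\cap C_B^\lambda=C^\lambda_{A\cap B}$ for $A,B\in S$.
\end{lemma}

\begin{proof}
The family is closed under taking faces by the surrounding property. Clearly $C^\lambda_{A\cap B}\subseteq C_A^\lambda\cap C_B^\lambda$. Let $x\in C_A^\lambda\cap C_B^\lambda$ and take $w$ as in \eqref{eq:w}. Then
\[
w\cdot x\le\sum_i\lambda_i\max_{j\in A_i}w_j\le\sum_i\lambda_i\min_{k\in B_i}w_k\le w\cdot x .
\]
So the maximum over $A_i$ equals the minimum over $B_i$ for every $i$, and by \eqref{eq:w} both are attained exactly on $A_i\cap B_i$. Thus $C^\lambda_{A\cap B}$ is both the $w$-maximal face of $C_A^\lambda$ and the $w$-minimal face of $C_B^\lambda$, and it contains $x$.

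Finally, $A\subseteq B$ implies $C_A^\lambda\subseteq C_B^\lambda$. Conversely, if $C_A^\lambda\subseteq C_B^\lambda$ then $C_A^\lambda=C^\lambda_{A\cap B}$. Maximising $x_j$ on both sides gives $\sum_{i:\,j\in A_i}\lambda_i=\sum_{i:\,j\in A_i\cap B_i}\lambda_i$ for every $j$, so $A\subseteq B$.
\end{proof}

In particular, such a set $S$ is a mixed subdivision as soon as its cells cover $n\D$. The next lemma is part of the Cayley Trick, see \cite[Section 1.3]{Santos}.

\begin{lemma}\label{lem:weights}
If $S$ is a mixed subdivision and $\lambda$ is normalised, then $S^\lambda$ subdivides $\D$.
\end{lemma}

\begin{proof}
The complex $S^\mu$ subdivides $\D$. By Lemma \ref{lem:complex}, derived subdivisions of $S^\mu$ and $S^\lambda$ are isomorphic. The isomorphism is a face-preserving map of $\D$ whose image is the union of the cells of $S^\lambda$. Now apply \eqref{eq:onto}.
\end{proof}

\subsection{The Mixed Subdivision of a Tropical Oriented Matroid}

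The following result is \cite[Theorem 6.3]{AD}. The original proof and its generalisation in \cite{JYYZ} construct neighbouring cells by long sequences of eliminations. We use Kakutani's theorem \cite{Kakutani} instead, in the manner of existence proofs for market equilibria. It states that if $\Phi$ assigns to each $u\in\D$ a non-empty convex set $\Phi(u)\subseteq\D$ and has a closed graph, then $u\in\Phi(u)$ for some $u$. Readers who know the result may skip to Section \ref{sec:toprep}.

\begin{proposition}\label{prop:tom}
Every tropical oriented matroid $M$ is a mixed subdivision of $n\D$.
\end{proposition}

\begin{proof}
We show by induction on $n$ that the cells cover $n\D$. For $n=1$, boundary and elimination give $([d])\in M$. Let $n\ge2$ and write $A'=(A_1,\dots,A_{n-1})$. For $\emptyset\neq J\subseteq[d]$, the set $\{A'\mid A\in M,\ \supp A\subseteq J\}$ inherits the four axioms, with $J$ in place of $[d]$. So its cells cover $(n-1)\D_J$.

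Fix $y\in n\D$. For $u\in\D$ let $z(u)\in(n-1)\D$ be the positive part of $y-u$, rescaled to have coordinate sum $n-1$. It depends continuously on $u$. Put
\[
M(u)=\{A\in M\mid z(u)\in C_{A'}\text{ and }u_j\le y_j\text{ for all }j\in\supp A\},\qquad
\Phi(u)=\bigcup_{A\in M(u)}\D_{A_n}.
\]
The graph of $\Phi$ is a finite union of closed sets. The induction hypothesis for $J=\{j\mid u_j\le y_j\}$ shows that $\Phi(u)\ne\emptyset$. For convexity, let $A,B\in M(u)$ and eliminate at position $n$ to get $E$. Then $A\cap B\subseteq E\subseteq A\cup B$, and $z(u)\in C_{A'\cap B'}\subseteq C_{E'}$ by Lemma \ref{lem:complex}. Hence $E\in M(u)$, and $\D_{E_n}$ contains both $\D_{A_n}$ and $\D_{B_n}$.

Kakutani's theorem yields $u$ and $A\in M(u)$ with $u\in\D_{A_n}$. We have $u_j\le y_j$ for $j\in A_n$ and $u_j=0$ otherwise. Therefore $z(u)=y-u$, and $y\in C_{A'}+\D_{A_n}=C_A$.
\end{proof}

\section{The Topological Representation Theorem}\label{sec:toprep}

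We identify $\TP^{d-1}$ with $\D$ by sending $u$ to the point with coordinates proportional to $e^{-u_j}$. Then $\T^{d-1}$ is the interior of $\D$. A tropical hyperplane is the set where $\max_j a_jx_j$ is attained at least twice, for some $a\in\R^d_{>0}$. Its $j$-th closed sector is the polytope on which $a_jx_j$ is maximal. This sector misses the facet $x_j=0$. Let $H$ be the hyperplane with $a=(1,\dots,1)$. The closed sectors of $H$ containing $x$ are indexed by
\[
\argmax x=\{j\mid x_j\ge x_k\text{ for all }k\}.
\]

\begin{definition}[{\cite[Definition 4.1]{H1}}]
If a PL-homeomorphism of $\TP^{d-1}$ fixes the boundary, then its image of a tropical hyperplane is called a \emph{tropical pseudohyperplane}. The images of the sectors are its \emph{sectors}.
\end{definition}

The boundary may be understood to be fixed pointwise or face by face. Our proof covers both readings. The homeomorphisms that we construct are the identity on $\partial\D$, while in the converse direction we only assume that every face is mapped onto itself.

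\medskip
We now draw the Poincar\'e dual of a mixed subdivision $S$. To leave room for the unbounded cells, we shrink the subdivision into the interior of $\D$ by $\sigma(x)=\frac12(x+b_{[d]})$. Note that $\sigma$ does not change $\argmax$. Let $\widehat S$ be the poset consisting of the types $A\in S$ and the sets $\emptyset\ne J\subsetneq[d]$. Types are ordered by inclusion, so are sets, and $A<J$ if $\supp A\subseteq J$.

\begin{lemma}\label{lem:triang}
Let $\lambda$ be normalised and choose $p_A\in\relint C_A^\lambda$ for each $A\in S$. Place $A$ at $\sigma(p_A)$ and $J$ at $b_J$. Then the chains of $\widehat S$ span a triangulation $K(\lambda,p)$ of $\D$, in which the chains of sets form the barycentric subdivision of $\partial\D$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:weights}, the chains of types triangulate $\sigma(\D)$. The rest of $\D$ is divided into the prisms $\Pi_J=\conv(\D_J\cup\sigma(\D_J))$. The only facet of $\Pi_J$ containing $b_J$ is $\D_J$. So $\Pi_J$ is the cone from $b_J$ over its other facets, which are $\sigma(\D_J)$ and, if $|J|\geq2$, the prisms $\Pi_{J\setminus\{j\}}$. By induction on $|J|$, these are triangulated by the chains below $J$.
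\end{proof}

Fix $K=K(\mu,c)$. The \emph{dual cell} $A^*$ of $A\in S$ is the union of the open simplices of $K$ whose chain has least element $A$. The dual cells partition $\T^{d-1}$ and form the \emph{Poincar\'e dual} of $S$. Inside $\sigma(\D)$ they are the usual dual blocks, and the prisms prolong the unbounded ones to the boundary.

The next theorem is the heart of the proof.

\begin{theorem}\label{thm:straight}
Let $S$ be a mixed subdivision of $n\D$ and $i\in[n]$. There is a PL-homeomorphism $g_i$ of $\D$, equal to the identity on $\partial\D$, such that
\[
\argmax g_i(x)=A_i\qquad\text{for all }A\in S\text{ and }x\in A^*.
\]
In particular, $H_i=g_i^{-1}(H)$ is a tropical pseudohyperplane, and its part in $\T^{d-1}$ is the union of the cells $A^*$ with $|A_i|\ge2$.
\end{theorem}

\begin{proof}
Choose normalised weights with $\lambda_i>d/(d+1)$. For $A\in S$ let $q=\sum_{k\ne i}\lambda_kb_{A_k}$. Every coordinate of $q$ is at most $1-\lambda_i<\lambda_i/d$. Let $p_A$ arise from $q$ by raising all coordinates indexed by $A_i$ to the common level
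\[
\frac1{|A_i|}\Bigl(\lambda_i+\sum_{j\in A_i}q_j\Bigr)\ \ge\ \frac{\lambda_i}{d}.
\]
This level exceeds every coordinate of $q$, so $\argmax p_A=A_i$. Moreover, $p_A-q$ is positive on $A_i$, vanishes elsewhere and has coordinate sum $\lambda_i$. Thus $p_A-q\in\lambda_i\relint\D_{A_i}$, and hence $p_A\in\relint C_A^\lambda$.

By Lemma \ref{lem:triang}, $K$ and $K(\lambda,p)$ are triangulations of $\D$ by the chains of the same poset. Let $g_i\colon K\to K(\lambda,p)$ be the simplicial isomorphism. It fixes every $b_J$ and therefore all of $\partial\D$.

If $x\in A^*$, then $g_i(x)$ is a combination with positive coefficients of $\sigma(p_A)$, of some points $\sigma(p_B)$ with $B\supseteq A$, and of some points $b_J$ with $J\supseteq\supp A$. Each of these points attains its largest coordinate at every $j\in A_i$, and $\sigma(p_A)$ attains it nowhere else. Hence $\argmax g_i(x)=A_i$.
\end{proof}

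\subsection{Arrangements of Tropical Pseudohyperplanes}

Given tropical pseudohyperplanes $H_1,\dots,H_n$, the \emph{type} of a point $x$ is the tuple $A$ in which $A_i$ indexes the closed sectors of $H_i$ containing $x$. The types of the family are those of the points of $\T^{d-1}$.

\begin{definition}[{\cite[Definition 4.3]{H1}}]\label{def:arr}
The family is an \emph{arrangement of tropical pseudohyperplanes} if
\begin{enumerate}
\item it induces a regular cell decomposition of $\T^{d-1}$,
\item for each of its types, the points of that type form a single cell, an open PL-ball,
\item its types have the surrounding and comparability properties, and
\item a cell is bounded if and only if its type is bounded.
\end{enumerate}
\end{definition}

Here ``regular'' is meant in the sense of cell complexes. In particular, the closure of a cell in $\T^{d-1}$ is a union of cells.

\begin{theorem}[Topological Representation Theorem]\label{thm:main}
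Let $n,d\ge1$.
\begin{enumerate}
\item For every mixed subdivision $S$ of $n\D^{d-1}$, the Poincar\'e dual of $S$ is the cell decomposition of an arrangement of $n$ tropical pseudohyperplanes whose set of types is $S$.
\item The types of any arrangement of $n$ tropical pseudohyperplanes in $\TP^{d-1}$ form a mixed subdivision of $n\D^{d-1}$. It is dual to the cell decomposition: the cell of type $B$ lies in the closure of the cell of type $A$ if and only if $C_A$ is a face of $C_B$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take $H_1,\dots,H_n$ from Theorem \ref{thm:straight}. The points of $A^*$ have type $A$. So the set of types is $S$, which has the surrounding and comparability properties.

The closure of $A^*$ in $\D$ is the cone with apex $A$ over the subcomplex $L_A$ of chains strictly above $A$, and $A^*$ is this cone without $L_A$. Take a maximal chain in $\{B\in S\mid B\subseteq A\}$. It spans a simplex of $K$ in the interior of $\D$, and the link of this simplex is $L_A$. Hence $L_A$ is a PL-sphere, possibly empty \cite[Chapter 2]{RS}. So the closure of $A^*$ is a PL-ball with interior $A^*$. Its boundary $L_A$ meets $\T^{d-1}$ in the union of the cells $B^*$ with $B\supsetneq A$. It meets $\partial\D$ if and only if $A<J$ for some set $J$, that is, if and only if $A$ is unbounded. This verifies Definition \ref{def:arr}.

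\medskip
(2) Let $S$ be the set of types, and let $X_A$ be the cell of type $A$. By Lemma \ref{lem:complex}, $S^\mu$ is a polytopal complex in $\D$ with face poset $(S,\subseteq)$.

The closed sectors are compact polyhedra, so $\D$ has a triangulation $L$ in which all of them are subcomplexes \cite[Chapter 2]{RS}. The relative interior of each simplex $\tau\in L$ then has a constant type $A(\tau)$, and passing to a face of $\tau$ can only enlarge the type. Define $f\colon\D\to\D$ by sending the barycentre of $\tau$ to $c_{A(\tau)}$ and extending linearly over the barycentric subdivision of $L$. Since every $j$-th sector misses the facet $x_j=0$,
\begin{equation}\label{eq:supp}
\tau\subseteq\D_J\quad\text{implies}\quad\supp A(\tau)\subseteq J .
\end{equation}
So $f$ is face-preserving, and by \eqref{eq:onto} it is surjective.

Let $y=f(x)$ be an interior point of $\D$, where $x$ lies in the open simplex of the flag $\tau_0\subset\dots\subset\tau_k$. Write $A^s=A(\tau_s)$. Then $A^0\supseteq\dots\supseteq A^k$, and $y$ is a convex combination of the points $c_{A^s}$ with positive coefficients. In particular $y\in C^\mu_{A^0}$, so $A^0$ is bounded. By \eqref{eq:supp}, $\tau_0$ is not contained in $\partial\D$, and hence no $\tau_s$ is. Therefore $A^s\in S$ and $\relint\tau_s\subseteq X_{A^s}$ for all $s$. We conclude that $S^\mu$ covers the interior of $\D$, and thus all of $\D$. So $S$ is a mixed subdivision.

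It remains to compare the incidences. If $X_B\subseteq\overline{X_A}$ then $A\subseteq B$, because the sectors are closed. Conversely, let $A\subsetneq B$ in $S$ and extend this pair to a maximal chain of $S$. In the derived subdivision of $S^\mu$ with vertices $c_E$, $E\in S$, the chain spans a full-dimensional simplex. Choose $y$ in its interior and apply the previous paragraph. As $y$ lies in only one open simplex, the chain equals $\{A^0,\dots,A^k\}$. So $B=A^r$ and $A=A^s$ for some $r<s$. Then $\relint\tau_r\subseteq X_B\cap\overline{X_A}$, and $X_B\subseteq\overline{X_A}$ follows because $\overline{X_A}\cap\T^{d-1}$ is a union of cells.
\end{proof}

Theorem \ref{thm:intro} follows from Proposition \ref{prop:tom} and Theorem \ref{thm:main}(1).

\begin{remark}
The prisms serve to fix the boundary pointwise. To draw the dual inside the subdivided simplex itself, as in Figure \ref{fig:straight}, omit $\sigma$ and the sets $J$ throughout. The same construction then gives homeomorphisms $g_i$ that map every face onto itself. The link $L_A$ is a PL-sphere if $A$ is bounded and a PL-ball otherwise, and in both cases the cone over it is a PL-ball. So Theorem \ref{thm:main}(1) also holds for this drawing, with the boundary fixed face by face.
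\end{remark}

\end{document}
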